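\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\1}{\mathbf 1}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ctf}{c^{\rm TF}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\bH}{\mathbb H}
\newcommand{\tH}{\widetilde H}
\newcommand{\dG}{\mathrm d\Gamma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
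\DeclareMathOperator{\Op}{Op}

\begin{document}

\title[Two-term asymptotics of the fermionic Hardy constant]{Two-term asymptotics of the Hardy constant for large fermionic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa_N$ be the best constant in the inequality $\sum_n(-\Delta_n)^s\geq\kappa_N\sum_{n<m}|X_n-X_m|^{-2s}$ for antisymmetric functions on $\R^{dN}$. For every $d\geq1$ and every $0<s<\frac d2$ we compute the first correction to the Thomas--Fermi value of $\kappa_N$ as $N\to\infty$. It is positive and has relative order $N^{-\min\{d-2s,2\}/d}$. It is an exchange term if $d-2s<2$, a gradient term if $d-2s>2$, and the sum of the two if $d-2s=2$. This sharpens theorems of Lieb and Yau and of Frank, Hoffmann-Ostenhof, Laptev and Solovej.
\end{abstract}

\maketitle

\section{Introduction and main result}

For $0<s<\frac d2$, Hardy's inequality bounds the potential $|x|^{-2s}$ on $\R^d$ by a multiple of $(-\Delta)^s$. Its many-particle versions, in which the singularities sit at the collisions of $N$ points $X_1,\ldots,X_N\in\R^d$, were studied for $s=1$ in \cite{HO2LaTi}. This paper is about spinless fermions, that is, about the constant
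$$
\kappa_N^{(d,s)}:=\inf_{\substack{0\neq u\in\dot H^s(\R^{dN})\\ \text{antisymmetric}}}
\frac{\sum_{n=1}^N\|(-\Delta_n)^{s/2}u\|^2}{\sum_{n<m}\int_{\R^{dN}}|X_n-X_m|^{-2s}|u(X)|^2\,dX}\,.
$$

Its leading behavior is described by Thomas--Fermi theory. Put
$$
p:=1+\tfrac{2s}d\,,\qquad c_d:=\frac{|B_1|}{(2\pi)^d}\,,\qquad \ctf:=p^{-1}c_d^{-\frac{2s}d}\,,\qquad
\cD[\rho]:=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|^{2s}}\,dx\,dy\,,
$$
and
\begin{equation}\label{eq:kstar}
\kappa_*:=\inf\Big\{\frac{\ctf\int\rho^p}{\cD[\rho]}:\ 0\leq\rho\in L^p(\R^d),\ \int\rho=1\Big\}>0\,.
\end{equation}
Frank, Hoffmann-Ostenhof, Laptev and Solovej \cite{FHLS}, who write $\tau_{d,s}c^{\rm TF}_{d,s}$ for $\kappa_*$, proved that
\begin{equation}\label{eq:known}
N^{1-\frac{2s}d}\kappa_N^{(d,s)}=\kappa_*\Big(1+O\big(N^{-\frac{s(d-2s)}{d^2}}\big)\Big)\qquad\text{if } s\leq1\,,
\end{equation}
and they expected the same limit for $1<s<\frac d2$. The case $d=3$, $s=\frac12$ goes back to Lieb and Yau \cite{LiYa1}, who built on \cite{LiTh84}. More recently, Schulz \cite{Sc} (for $d=2$) and Visconti \cite{Vi} (for all $d$) found the leading term in the borderline case $2s=d$. Visconti's paper also contains extensions to $s>1$ of the two estimates for which $s\leq1$ was assumed in \cite{FHLS}.

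We determine the second term in \eqref{eq:known} in the whole range $0<s<\frac d2$. Two constants enter. The first is
$$
a_{d,s}:=\frac{\Gamma(s+\frac12)\,\Gamma(\frac d2-s)}{2\sqrt\pi\,\Gamma(s+1)\,\Gamma(\frac d2+s)}\,.
$$
The second is needed only if $d-2s\geq2$. With $\cM$ the set of minimizers in \eqref{eq:kstar}, it is
$$
b_{d,s}:=\inf_{\rho\in\cM}\frac{G[\rho]}{\ctf\int\rho^p}\,,\qquad
G[\rho]:=\frac{s(d-2)(d+2s-2)}{12\,d^2}\int_{\{\rho>0\}}\Big(\frac\rho{c_d}\Big)^{\frac{2s-2}d}\frac{|\nabla\rho|^2}\rho\,dx\,.
$$

\begin{theorem}\label{main}
Let $d\geq1$, $0<s<\frac d2$ and $\theta:=\min\{d-2s,2\}$. Then, as $N\to\infty$,
$$
N^{1-\frac{2s}d}\,\kappa_N^{(d,s)}=\kappa_*\Big(1+A_{d,s}\,N^{-\frac\theta d}+o\big(N^{-\frac\theta d}\big)\Big),
$$
where
$$
A_{d,s}:=\begin{cases}\kappa_*a_{d,s}&\text{if } d-2s<2\,,\\ \kappa_*a_{d,s}+b_{d,s}&\text{if } d-2s=2\,,\\ b_{d,s}&\text{if } d-2s>2\,.\end{cases}
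$$
\end{theorem}

\begin{remarks}
(a) The functional $G[\rho]$ is a multiple of $\|\nabla\rho^{(d+2s-2)/(2d)}\|_2^2$, so $b_{d,s}>0$ by the inequalities of Sobolev and H\"older. Hence $A_{d,s}>0$ in all cases. In particular, $N^{-\theta/d}$ is the exact rate of convergence, and the Hardy inequality holds with the constant $\kappa_*N^{-1+2s/d}$ for all large $N$.\\
(b) If $d-2s=2$, the interaction is Newtonian. Integrating by parts in $G$ and using the Euler--Lagrange equation \eqref{eq:el} below, one finds
$$
b_{d,s}=\kappa_*\,\frac{(d-1)(d-2)^2|B_1|^2}{6\,(2\pi)^d}\,.
$$
Thus for $d-2s\leq2$ the theorem gives $1/\kappa_N^{(d,s)}$ up to $o(1)$, with an explicit constant term. For the ordinary Laplacian,
$$
\frac1{\kappa_N^{(3,1)}}=\frac{N^{1/3}}{\kappa_*}-\frac13+o(1)\,,\qquad
\frac1{\kappa_N^{(4,1)}}=\frac{N^{1/2}}{\kappa_*}-\frac5{32}+o(1)\,,
$$
each with the respective value of $\kappa_*$.\\
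(c) Neither uniqueness nor nondegeneracy of the minimizers in \eqref{eq:kstar} is used. The proof gives no rate for the term $o(N^{-\theta/d})$.
\end{remarks}

The two corrections are the analogues of the Dirac and Schwinger terms in the energy of a large atom, which were established by Fefferman and Seco \cite{FeSe2}; see \cite{Ba,GrSo} for the exchange term. For $d=3$, $s=1$ the functional $G$ is the gradient correction of Kirzhnits \cite{Ki}. Our problem differs from the atomic one in that the interaction is attractive and that there is no length scale.

In \cite{LiTh84,LiYa1,FHLS} both difficulties are handled by the L\'evy-Leblond method, which gives up the kinetic energy of some of the particles. In general this costs more than the term we are after. We use instead a Thomas--Fermi bound that holds for each individual configuration. It allows us to fix the position and size of the system, and then the low Fourier modes of its empirical measure, by localization in configuration space. The rest of the interaction has short range. We compare it with its value in a Fermi sea, at the price of a small fraction of the excitation energy (Proposition \ref{corr}).

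This leaves a one-body problem whose symbol is not smooth at the edge of the cloud. It is treated in Appendix \ref{sec:one}. When $d-2s\geq2$ one has to know that almost no classical orbit at the Fermi level is periodic. For atoms the corresponding fact is the subject of \cite{FeSe1}. We prove it for every minimizer of \eqref{eq:kstar} in Appendix \ref{sec:aper}.

\section{Lower bound}\label{sec:lower}

We write $h:=N^{-1/d}$. In this section we fix $A<A_{d,s}$ and show that, for all large $N$,
\begin{equation}\label{eq:lower}
N^{1-\frac{2s}d}\kappa_N^{(d,s)}\geq\kappa_*(1+Ah^\theta)\,.
\end{equation}

Let $D=-i\nabla$, $w(x)=|x|^{-2s}$ and $\dG(B)=\sum_nB_n$, and set
$$
\cT:=\dG(|D|^{2s})\,,\qquad\cW:=\sum_{n<m}w(X_n-X_m)\,,\qquad\cH_\lambda:=h^{2s}\cT-\lambda N^{-1}\cW\,.
$$
All many-body inequalities refer to antisymmetric functions in $H^s(\R^{dN})$, and $\langle\cdot\rangle$ is the expectation in the function under consideration. Thus $N^{1-2s/d}\kappa_N^{(d,s)}\geq\lambda$ means $\cH_\lambda\geq0$. The empirical measure is $\pi_X:=N^{-1}\sum_n\delta_{X_n}$.

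We use the annihilation operators $(a_B(x)u)(X')=\sqrt N(B_1u)(x,X')$, and write $a(x)$ if $B=1$. They anticommute and satisfy
$$
\int\|a_B(x)u\|^2\,dx=\langle\dG(B^*B)\rangle\,,\qquad\|a_B(x)\|^2\leq(BB^*)(x,x)\,.
$$

There are two small parameters. First $\delta>0$ is chosen depending on $d$ and $s$, and then $\epsilon>0$ depending on $\delta$. Constants $c,C$ that appear in exponents depend only on $d$ and $s$.

\subsection{The Thomas--Fermi problem}

Let $\cE_\lambda[\rho]:=\ctf\int\rho^p-\lambda\cD[\rho]$ and $F_0(t):=c_dt_+^{d/(2s)}$. By \eqref{eq:kstar},
\begin{equation}\label{eq:hls}
\kappa_*\cD[\rho]\leq\ctf\Big(\int\rho\Big)^{2-p}\int\rho^p\,.
\end{equation}
Applying this in the balls of a covering with bounded overlap gives
\begin{equation}\label{eq:hlsloc}
\iint_{|x-y|<r}w(x-y)\rho(x)\rho(y)\,dx\,dy\lesssim\sup_a\Big(\int_{B_r(a)}\rho\Big)^{2-p}\int\rho^p\,.
\end{equation}
Let $\cM_1$ be the set of radial $\rho\in\cM$ with $\int\rho^p=1$. The next lemma is essentially known \cite{LiOx,Lio,CaCaHo}.

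\begin{lemma}\label{tf}
Up to translation, every $\rho_*\in\cM$ is radial and nonincreasing, and
\begin{equation}\label{eq:el}
\rho_*=F_0(\phi_*)\,,\qquad\phi_*:=\kappa_*w*\rho_*-\mu_*\,,\qquad\mu_*=(2-p)\,\ctf\int\rho_*^p\,.
\end{equation}
The function $\phi_*$ is $C^1$, with negative radial derivative away from the center. The elements of $\cM_1$ are uniformly bounded and have uniformly bounded supports. If $\int\rho_n=\int\rho_n^p=1$ and $\cE_{\kappa_*}[\rho_n]\to0$, then after translations a subsequence converges in $L^1\cap L^p$ to an element of $\cM_1$.
\end{lemma}

\begin{proof}
We start with the last assertion. By \eqref{eq:hlsloc} with large $r$, we may assume after translations that $\rho_n\rightharpoonup\rho\neq0$ in $L^p$. Put $m=\int\rho$ and $t=\int\rho^p$. Let $R_n\to\infty$ so slowly that $\rho_n'=\rho_n\1_{B_{R_n}}$ has mass $m+o(1)$. Then \eqref{eq:hlsloc} with small $r$ gives $\cD[\rho_n]=\cD[\rho]+\cD[\rho_n-\rho_n']+o(1)$. By \eqref{eq:hls}, $1\leq m^{2-p}t+(1-m)^{2-p}(1-t)$. This forces $m=t=1$, so the convergence is strong.

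Symmetry follows from the strict rearrangement inequality \cite[Theorem 3.9]{LiLo}. Equation \eqref{eq:el} is the Euler--Lagrange equation, and $\mu_*$ is found by integrating it against $\rho_*$. Since $\rho_*\lesssim(w*\rho_*)^{d/(2s)}$, the Hardy--Littlewood--Sobolev inequality turns an $L^r$ bound into an $L^{r'}$ bound with $1-\frac1{r'}=\frac d{2s}(1-\frac1r)$. Finitely many steps give a uniform $L^\infty$ bound on $\cM_1$. Together with $\rho_*\lesssim|x|^{-d}$ it shows that $w*\rho_*\to0$ at infinity uniformly, which bounds the supports.

Splitting $w$ smoothly at a small radius $r$, we get
$$
\|\rho_*(\cdot+z)-\rho_*\|_\infty\leq Cr^{d-2s}\|\rho_*(\cdot+z)-\rho_*\|_\infty+C_r|z|\,.
$$
So $\rho_*$ is Lipschitz and $\partial_1\phi_*=\kappa_*w*\partial_1\rho_*$ is continuous. Reflection in $\{x_1=0\}$ shows that it is negative for $x_1>0$.
\end{proof}

\begin{lemma}\label{trunc}
There are $M,R>0$ with the following property. If $\int\rho=\int\rho^p=1$ and $t:=\cE_{\kappa_*}[\rho]$ is small, then after a translation of $\rho$ there is a probability density $\nu\leq M\1_{B_R}$ with $\|\rho-\nu\|_1+\cE_{\kappa_*}[\nu]\lesssim t$. Moreover $\dist_{L^1}(\nu,\cM_1)\to0$ as $t\to0$.
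\end{lemma}

\begin{proof}
By Lemma \ref{tf} we may assume that $\rho$ is $o(1)$-close to some $\rho_*\in\cM_1$ in $L^1\cap L^p$. Let $\rho_1=\min\{\rho,\frac M2\}\1_{B_R}$, $\rho_2=\rho-\rho_1$ and $m=\int\rho_2$. For large $M$ and $R$ we have $m=o(1)$ and $\|w*(\rho_1-\rho_*)\|_\infty=o(1)$. Now
$$
t=\cE_{\kappa_*}[\rho_1]+\int\Big(\ctf(\rho^p-\rho_1^p)-\kappa_*(w*\rho_1)\rho_2\Big)-\kappa_*\cD[\rho_2]\,.
$$
By \eqref{eq:hls}, the first term is at least $(\mu_*-o(1))m$ and $\cD[\rho_2]=o(1)\int\rho_2^p$. Where $\rho_2>0$, either $\rho_1=\frac M2$, or $|x|\geq R$ and $\kappa_*w*\rho_1\leq\frac12\mu_*$. In both cases the integrand is at least $\frac12\ctf\rho_2^p-\frac12\mu_*\rho_2$. Hence $m\lesssim t$ and $\cE_{\kappa_*}[\rho_1]\lesssim t$, and we take $\nu=\rho_1/(1-m)$.
\end{proof}

\subsection{Nearest neighbors}

Let $\mathsf d_n(X):=\min_{m\neq n}|X_n-X_m|$ and $\cS:=\sum_n\mathsf d_n^{-2s}$. The following bound originates in \cite{FedlL,LiYa2}; for general $s$ see \cite[Proposition 9]{Vi} and the references there. We include a short proof.

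\begin{proposition}\label{nn}
One has $\cS\lesssim\cT$, uniformly in $N$.
\end{proposition}

\begin{proof}
Let $a_j(x)$ be the annihilation operator of $\1(2^{j-1}\leq|D|<2^j)$ and $n_j=\int\|a_j(x)u\|^2dx$. Fix $l\in\Z$ and let $\chi_x$ be the indicator that some particle lies in $B_{2^{-l}}(x)$. Then
$$
I_l^2:=\langle\#\{n:\mathsf d_n<2^{-l}\}\rangle=\int\|\chi_xa(x)u\|^2\,dx\,.
$$
Split $a=a_{\leq l}+a_{>l}$. For $a_{>l}$ we use $\chi_x\leq1$. For $a_{\leq l}$ we use $\chi_x\leq\int_{|x-y|<2^{-l}}a(y)^*a(y)\,dy$ and
$$
a(y)a_{\leq l}(x)=a_{>l}(y)a_{\leq l}(x)+\sum_{j\leq l}\big(a_j(y)a_{\leq j}(x)+a_{<j}(y)a_j(x)\big).
$$
In each product we move the factor of lower frequency to the left and bound it by its norm, $\|a_{\leq j}(x)\|\lesssim2^{jd/2}$. This gives $I_l\lesssim\sum_j\min\{1,2^{(j-l)d/2}\}\,n_j^{1/2}$. Since $0<s<\frac d2$, Young's inequality yields $\sum_l2^{2sl}I_l^2\lesssim\sum_j2^{2sj}n_j$.
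\end{proof}

Let $M_X(r)$ be the largest number of points of $X$ in a ball of radius $r$. We spread each point with $\mathsf d_n<2r$ uniformly over $B_{\mathsf d_n/2}(X_n)$. These balls are disjoint, so \eqref{eq:hlsloc} gives
\begin{equation}\label{eq:short}
\sum_{n<m}w(X_n-X_m)\,\1(|X_n-X_m|<2r)\lesssim M_X(r)^{2-p}\,\cS(X)\,.
\end{equation}
In particular, $M_X(r)^p\lesssim1+r^{2s}\cS(X)$ and
\begin{equation}\label{eq:order}
\cW\lesssim N^{2-p}\cS\lesssim N^{2-p}\cT\,.
\end{equation}

\subsection{A Thomas--Fermi bound for individual configurations}

\begin{proposition}\label{good}
There are $0<c_0<\min\{\theta,\frac12\}$ and, for large $N$, a set of `good' configurations in $\R^{dN}$ with the following properties.
\begin{itemize}
\item[(a)] If $u$ vanishes on all good configurations, then $\kappa_*N^{p-2}\langle\cW\rangle\leq(1-\frac12h^{c_0})\langle\cT\rangle$.
\item[(b)] For every good $X$ there is, after a translation and a dilation of $X$, a probability density $\nu\leq M\1_{B_R}$ with $\dist_{L^1}(\nu,\cM_1)=o(1)$ and
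\begin{equation}\label{eq:good}
\cE_{\kappa_*}[\nu]\lesssim h^{c_0},\qquad\Big|\int g\,d(\pi_X-\nu)\Big|\lesssim h^{c_0}\|g\|_{C^1}\quad\text{for all } g\,.
\end{equation}
\end{itemize}
\end{proposition}

The proof combines a local exclusion principle, as in \cite{FedlL}, with Rumin's layer cake decomposition of the kinetic energy \cite{Ru}.

\begin{proof}
Let $Q$ be the centered cube of side $L=h^{-1/2}$. Let $\Pi$ project in $L^2(Q)$ onto the span of the polynomials of degree $<d$ and of the functions $e^{i\xi'\cdot x}$ with $\xi'\in\frac{2\pi}{L+\sqrt L}\Z^d$, $|\xi'|\leq1+L^{-1/4}$. Its rank is at most $c_dL'^d$, where $L'=L(1+CL^{-1/4})$. Put
$$
\omega(\xi):=L^{-d}\|(1-\Pi)e^{i\xi\cdot x}\|_{L^2(Q)}^2\leq1\,.
$$
Taylor's formula gives $\omega(\xi)\lesssim(L|\xi|)^{2d}$. For $|\xi|\leq1$ we also have $\omega(\xi)=O(L^{-\infty})$. To see this, cut off $e^{i\xi\cdot x}$ smoothly between $Q$ and the cube of side $L+\sqrt L$, and expand in a Fourier series. Hence $\omega(\xi)\lesssim L^{-1}|\xi|^d$ for $|\xi|\leq1$, and
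$$
\int_0^\infty\omega(\xi/k)\,d(k^{2s})\leq(1+CL^{-1})|\xi|^{2s}\,.
$$
By Plancherel's theorem, $\omega(D)$ is $L^{-d}$ times the integral over all translates of $\1_Q-\Pi$. If $n_Q$ is the number of particles in $Q$, the Pauli principle gives $\dG(\1_Q-\Pi)\geq(n_Q-c_dL'^d)_+$. Let $\chi_r$ be the uniform probability density on the centered cube of side $r$. Rescaling, we obtain
\begin{equation}\label{eq:K}
(1+Ch^{\frac18})N^{-p}\cT\geq\mathcal K(X):=\int_0^\infty d(k^{2s})\int\big(\pi_X*\chi_{hL'/k}-c_dk^d\big)_+\,dx\,.
\end{equation}

Suppose that $\cS(X)=N^p$, and set $r=h^{1/(8d+8)}$ and $\rho_X=\pi_X*\chi_r$. By Jensen's inequality, replacing $\pi_X$ by $\rho_X$ does not increase $\mathcal K$. We have $\|\rho_X*\chi_{hL'/k}-\rho_X\|_1\lesssim h^{1/4}/r$ for $k\geq h^{1/4}$, and only $k\lesssim1/r$ contribute. Since $\int_0^\infty(t-c_dk^d)_+\,d(k^{2s})=\ctf t^p$, it follows that $\ctf\int\rho_X^p\leq\mathcal K(X)+C(h^{1/8}+h^{s/2})$.

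By \eqref{eq:short}, the pairs at distance less than $\sqrt r$ contribute $O(h^cN^2)$ to $\cW$. For the other pairs, smearing changes $w$ by a factor $1+O(\sqrt r)$. For general $X$ we define $\rho_X$ by scaling. Then, for small $c_0$,
$$
\ctf\int\rho_X^p\leq\mathcal K(X)+Ch^{2c_0}N^{-p}\cS(X)\,,\qquad
N^{-2}\cW(X)\leq\cD[\rho_X]+Ch^{2c_0}N^{-p}\cS(X)\,.
$$

Call $X$ good if $\kappa_*\cD[\rho_X]\geq(1-h^{c_0})\ctf\int\rho_X^p$. Then (a) follows from \eqref{eq:K} and Proposition \ref{nn}. If $X$ is good and $\cS(X)=N^p$, then
$$
\int\rho_X^p\lesssim\cD[\rho_X]\lesssim N^{-2}\cW(X)+N^{-1}r^{-2s}\lesssim1\,.
$$
So the smearing length is still $O(r)$ after we dilate to $\int\rho_X^p=1$, and (b) follows from Lemma \ref{trunc}.
\end{proof}

\subsection{Localization}

We need a formula of IMS type that is valid for all $s<\frac d2$.

\begin{lemma}\label{ims}
Let $\Theta$ map $\R^d$ into the unit sphere of a real Hilbert space. Assume that $\Theta$ equals a constant $\Theta_\infty$ outside a ball of radius $r$, and that $\|\partial^\alpha(\Theta-\Theta_\infty)\|\leq tr^{-|\alpha|}$ for $|\alpha|\leq d$. Then $\|\Theta v\|_{\dot H^s}^2\leq(1+Ct^2)\|v\|_{\dot H^s}^2$.
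\end{lemma}

\begin{proof}
By scaling, $r=1$. A function $B$ supported in a unit ball satisfies $\|Bv\|_{\dot H^s}\lesssim\|B\|_{C^d}\|v\|_{\dot H^s}$. Indeed, $\|v\|_{\dot H^s}$ controls $\1(|D|>1)v$ in $H^s$ and, as $2s<d$, it controls $\1(|D|\leq1)v$ in $C^d$. For $B=\Theta-\Theta_\infty$ we have $2\langle\Theta_\infty,B\rangle=-\|B\|^2$. Therefore
$\|\Theta v\|_{\dot H^s}^2=\|v\|_{\dot H^s}^2-\operatorname{Re}\langle v,\|B\|^2v\rangle_{\dot H^s}+\|Bv\|_{\dot H^s}^2$.
\end{proof}

We split the interaction by a smooth version of the Fefferman--de la Llave formula \cite{FedlL}. Fix a radial $0\leq f\in C_c^\infty(B_{1/2})$ with $f(0)>0$, and let $f_{r,a}(x)=f((x-a)/r)$. With a suitable normalization of $f$,
\begin{equation}\label{eq:fdll}
w(x-y)=\int_0^\infty\frac{dr}{r^{1+2s}}\int_{\R^d}\frac{da}{r^d}\,f_{r,a}(x)f_{r,a}(y)\,.
\end{equation}
Put
$$
r_1:=h^{1-\epsilon},\qquad r_2:=h^\delta,\qquad q:=r_2^{d-2s}\,.
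$$
Let $w_1,w_2,w_3$ be the contributions of $r<r_1$, of $r_1<r<r_2$ and of $r>r_2$, and define $\cD_j$ and $\cW_j$ accordingly. The quadratic forms $\cD_j$ are nonnegative, $\|w_1\|_1\lesssim r_1^{d-2s}$ and $\|w_2\|_1\lesssim q$.

\begin{proposition}\label{loc}
Suppose that \eqref{eq:lower} fails for infinitely many $N$. Then along a subsequence there are $\lambda=\kappa_*(1+Ah^\theta+o(h^\theta))$, normalized antisymmetric functions $u$ with $\langle\cH_\lambda\rangle<0$, and $\nu,\nu'$ as follows.
\begin{itemize}
\item[(i)] The $\nu$ are uniformly bounded probability densities on a fixed ball $B_R$, which converge in $L^1$ to some $\rho_*\in\cM$. The $\nu'$ are positive measures on $B_{3R}$ of mass at most one. Moreover, $\cE_{\kappa_*}[\nu]+\cD_3[\nu-\nu']\lesssim h^{c_0}$.
\item[(ii)] The function $u$ vanishes outside a symmetric set $\Omega$ on which
$$
M_X(r_2)\lesssim Nr_2^d\,,\qquad\cD_3[\pi_X-\nu']\leq o(h^\theta)+h^{c_0/2}\pi_X(B_{2R}^c)\,.
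$$
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: position and size.} A frame is a pair $\mathfrak f=(\ell,a)$ with $\ell\in2^\Z$ and $a\in\ell\Z^d$. We write $X^{\mathfrak f}=((X_n-a)/\ell)_n$. After increasing $M$ and $R$, every good $X$ has a frame in which $X^{\mathfrak f}$ satisfies \eqref{eq:good} with some $\nu\leq M\1_{B_R}$.

Choose $r_*>0$ and smooth functions $0\leq g_0,\ldots,g_I\leq1$ as follows. The function $g_0$ vanishes on $B_R$ and equals $1$ outside $B_{2R}$. For $i\geq1$, $g_i$ has compact support and $M\int g_i\leq\frac1{10}$. Every ball of radius $r_*$ that meets $B_{2R}$ lies in $\{g_i=1\}$ for some $i\geq1$. Let $0\leq\chi\leq1$ be smooth, with $\chi=1$ on $[0,\frac15]$ and $\chi=0$ on $[\frac14,\infty)$, and set
$$
\Theta_{\mathfrak f}(X):=\prod_{i=0}^I\chi\Big(\int g_i\,d\pi_{X^{\mathfrak f}}\Big),\qquad\Theta_\emptyset:=\prod_{\mathfrak f}(1-\Theta_{\mathfrak f})\,.
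$$
For large $N$ the function $\Theta_\emptyset$ vanishes on good configurations.

Suppose that $\Theta_{\mathfrak f}(X)\Theta_{\mathfrak f'}(X')\neq0$, where $X$ and $X'$ differ in at most one point. Then $B_{2R\ell}(a)$ and $B_{2R\ell'}(a')$ both contain more than half of the points of $X$. So they intersect and $2R\ell'>r_*\ell$; likewise $2R\ell>r_*\ell'$. Thus, when all points but one are fixed, only boundedly many frames contribute, and they have comparable sizes and positions.

In particular, $Z:=\Theta_\emptyset^2+\sum\Theta_{\mathfrak f}^2$ is bounded above and below, and Lemma \ref{ims} applies in each variable to $Z^{-1/2}(\Theta_\emptyset,(\Theta_{\mathfrak f})_{\mathfrak f})$ with $t\lesssim N^{-1}$. We apply this partition to a function that violates \eqref{eq:lower}. For one of the pieces, the Hardy quotient increases at most by a factor $1+CN^{-2}$. By Proposition \ref{good}(a) it is not the piece belonging to $\Theta_\emptyset$. We may therefore assume that it belongs to $\mathfrak f=(1,0)$.

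Every good $X$ with $\Theta_{\mathfrak f}(X)\neq0$ has its frame in a fixed finite set. After another increase of $M$ and $R$, Proposition \ref{good}(b) thus holds for such $X$ without translation or dilation, with $\cM_1$ replaced by a compact subset of $\cM$.

\emph{Step 2: low Fourier modes.} Let $0\leq\zeta\leq1$ be in $C_c^\infty(B_{3R})$ and equal to $1$ on $B_{2R}$. Let $\psi_1,\ldots,\psi_J$ be the functions $\zeta(x)\cos(\xi\cdot x)$ and $\zeta(x)\sin(\xi\cdot x)$ with $\xi\in\frac\pi{4R}\Z^d$, $|\xi|\leq h^{-2\delta}$. Take a real $\chi_1\in C_c^\infty(-1,1)$ with $\int\chi_1^2=1$ and put
$$
\Xi_y(X):=\prod_{j=1}^JN^{\frac14}\chi_1\Big(\sqrt N\Big(\int\psi_j\,d\pi_X-y_j\Big)\Big),\qquad y\in\R^J\,.
$$
Lemma \ref{ims} applies with values in $L^2(dy)$ and $t^2\lesssim h^{d-C\delta}=o(h^\theta)$. So for some $y$, multiplying our piece by $\Xi_y$ and normalizing gives $u$ and $\lambda$ as claimed. Let $\Omega=\{\Xi_y\Theta_{\mathfrak f}\neq0\}$. By Proposition \ref{good}(a), $\Omega$ contains a good configuration $X^0$. We let $\nu$ be its density from \eqref{eq:good}, put $\nu'=\zeta\pi_{X^0}$, and pass to a subsequence along which $\nu$ converges. Then (i) follows from \eqref{eq:good} and \eqref{eq:fdll}.

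Let $X\in\Omega$ and $r\geq r_2$. We cut off $f_{r,a}$ smoothly between $B_{3R}$ and $B_{4R}$ and expand it in a Fourier series. This gives $|\int f_{r,a}\,d(\zeta\pi_X-\nu')|\lesssim h^{d/2-C\delta}$. Similarly $\int(1-\zeta)\,d\pi_X\lesssim h^{c_0}$. These two bounds and \eqref{eq:good} give the bound on $M_X(r_2)$. They also give
$$
\cD_3[\pi_X-\nu']\leq2\cD_3[\zeta\pi_X-\nu']+2\cD_3[(1-\zeta)\pi_X]\lesssim h^{d-C\delta}+r_2^{-2s}h^{c_0}\pi_X(B_{2R}^c)\,,
$$
which completes the proof of (ii).
\end{proof}

\subsection{The mean-field potential}

Near the edge of the support of $\rho_*$ the semiclassical approximation fails. The relevant scales of momentum and energy, and the resulting error in the density, are
$$
k_0:=h^{\frac{1-\epsilon}{1+2s}},\qquad e_0:=k_0^{2s},\qquad\eta:=h+k_0^d\,.
$$
We have $2d>(1+2s)\theta$ and $d+2s\geq(1+2s)\theta$, the latter strictly if $\theta<2$. Hence
\begin{equation}\label{eq:scales}
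\begin{gathered}
\eta^2\lesssim h^\theta,\qquad k_0^{d+2s}\leq h^{(1-\epsilon)\theta},\qquad e_0k_0^{d+2s}=o(h^\theta)\,,\\
k_0^{d+2s}=o(h^\theta)\quad\text{if }\theta<2\,.
\end{gathered}
\end{equation}

Given $\rho_*\in\cM$, we call a sequence $\phi=\phi_N$ of real functions \emph{admissible} if
\begin{itemize}
\item $\phi\to\phi_*$ uniformly, and $\phi$ is bounded in $C^\alpha(\R^d)$ for some $\alpha>\max\{1,\theta\}$;
\item $|\nabla\phi(x)|\lesssim\langle x\rangle^{-1}$;
\item $\widehat\phi$ is supported in $\{|\xi|\leq h^{-\epsilon/2}/e_0\}$.
\end{itemize}
Then $\phi\to\phi_*$ in $C^1$, and in $C^2$ if $\theta=2$. By Lemma \ref{tf}, for small $e$ and large $N$,
\begin{equation}\label{eq:layer}
|\{|\phi|\leq e\}|\lesssim e\,.
\end{equation}
The functional $\cJ[\rho]:=\ctf\int\rho^p-\int\phi\rho$ is minimized among all $\rho\geq0$ by $F_0(\phi)$. As $p<2$, we have for uniformly bounded $\rho$
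\begin{equation}\label{eq:convex}
\cJ[\rho]-\min\cJ\gtrsim\|\rho-F_0(\phi)\|_2^2\,.
\end{equation}

\begin{lemma}\label{mf}
Let $\lambda=\kappa_*+O(h^\theta)$, and let $\nu,\nu',\rho_*$ be as in Proposition \ref{loc}(i). Then there are numbers $\mu$, probability densities $\sigma$ on $B_{2R}$ and an admissible sequence $\phi$ such that
\begin{equation}\label{eq:sc}
\phi=\lambda w_3*\nu'+\lambda w_2*\sigma-\mu+O(h^\infty)\qquad\text{in } L^\infty
\end{equation}
and
$$
\|\sigma-F_0(\phi)\|_\infty\lesssim\eta\,,\qquad\cJ[\sigma]\leq\min\cJ+o(h^\theta)\,,\qquad\|\sigma-\nu\|_2\lesssim h^c\,.
$$
\end{lemma}

Put $C_0:=\lambda\cD_3[\nu']+\lambda\cD_2[\sigma]-\mu$. Completing squares, we see from \eqref{eq:sc} that every probability density $\rho$ satisfies
\begin{equation}\label{eq:squares}
\cJ[\rho]+C_0=\cE_\lambda[\rho]+\lambda\big(\cD_1[\rho]+\cD_2[\rho-\sigma]+\cD_3[\rho-\nu']\big)+O(h^\infty)\,.
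\end{equation}

\begin{proof}
By \eqref{eq:fdll} and the Schwarz inequality, $\|w_3*m\|_{C^3}^2\lesssim h^{-C\delta}\cD_3[m]$ for signed measures $m$. In particular, $U:=\lambda w_3*\nu'$ tends to $\kappa_*w*\rho_*$ uniformly. Let $F(t)=\chi(t/e_0)F_0(t)$, where $0\leq\chi\leq1$ is smooth, vanishes for $t\leq\frac12$ and equals $1$ for $t\geq1$. On bounded sets, $|F^{(n)}|\lesssim e_0^{1-n}$ for $n\geq1$.

Since $\|w_2\|_1\to0$, for $\mu$ near $\mu_*$ the equation
$$
\phi=U-\mu+\lambda w_2*F(\phi)
$$
has a solution $\phi=\phi_*+\mu_*-\mu+o(1)$ in $L^\infty$ by the contraction principle. It is smooth and depends continuously on $\mu$. So we can choose $\mu=\mu_*+o(1)$ such that $\sigma:=F(\phi)$ has integral one. Clearly $\|\sigma-F_0(\phi)\|_\infty\lesssim k_0^d$.

We subtract \eqref{eq:squares} for $\rho=\sigma$ from the same identity for $\rho=\nu$. We have $\cE_\lambda[\sigma]\geq-Ch^\theta$ and $\cJ[\sigma]\leq\min\cJ+Ck_0^{d+2s}$. Together with (i) and \eqref{eq:convex} this gives
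$$
\|\nu-\sigma\|_2^2\lesssim h^{c_0}+r_1^{d-2s}+k_0^{d+2s}+q\|\nu-\sigma\|_2^2\,.
$$
Hence $\|\nu-\sigma\|_2\lesssim h^c$ with $c$ independent of $\delta$. Consequently
$$
\phi=\lambda(w_2+w_3)*\sigma-\mu+o(1)\qquad\text{in } C^3\,.
$$

Splitting the kernel at a small fixed radius $r$ gives $\|\nabla\phi\|_\infty\leq Cr^{d-2s}\|\nabla\phi\|_\infty+C_r$. So $\phi$ and $\sigma$ are uniformly Lipschitz. The scale $r\leq1$ in \eqref{eq:fdll} then contributes $O(r^{d-2s+1-\alpha})\frac{dr}r$ to $\|\phi\|_{C^\alpha}$. Thus this norm is bounded for all $1<\alpha<1+\theta$. The decay of $\nabla\phi$ holds because $\sigma$ and $\nu'$ have bounded support.

Finally, $\|\nabla^nU\|_\infty\lesssim r_2^{-2s-n}\leq e_0^{1-n}$ for $n\geq2$. Differentiating the equation, we find inductively that $\|\nabla^n\phi\|_\infty\leq C_ne_0^{1-n}$. A smooth frequency cutoff at $h^{-\epsilon/2}/e_0$ therefore changes $\phi$ by $O(h^\infty)$ and makes it admissible. By \eqref{eq:layer} and \eqref{eq:scales}, $\cJ[\sigma]-\min\cJ\lesssim e_0k_0^{d+2s}=o(h^\theta)$.
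\end{proof}

\subsection{The one-body problem}

Let $\phi$ be admissible and $\supp\rho_*\subset\overline{B_R}$. Fix $e_*>0$ such that $\phi_*\leq-3e_*$ outside $B_{2R}$. Let $0\leq\vartheta\leq1$ be a radial function in $C_c^\infty(B_1)$ that equals $1$ near $0$, and set
$$
H:=|hD|^{2s}-\phi\,,\qquad\beta(\xi):=|\xi|^{2s}\vartheta(\xi/k_0)^2\,,\qquad\tH:=H-\beta(hD)\,.
$$
The symbol of $\tH$ is smooth, and $P_*:=\1(\tH\leq e_*)$ has finite rank. Let $K_*:=\ctf\int\rho_*^p$. Let $G_*:=G[\rho_*]$ if $\theta=2$, and $G_*:=0$ otherwise. The following is proved in Appendix \ref{sec:one}.

\begin{proposition}\label{one}
Let $\gamma$ be a projection with $\1(\tH<0)\leq\gamma\leq\1(\tH\leq0)$.
\begin{itemize}
\item[(a)] We have $\int_{|x|>2R}P_*(x,x)\,dx=O(h^\infty)$ and, uniformly in $x$ and $E\leq e_*$,
$$
\big|N^{-1}\1(\tH\leq E)(x,x)-F_0(\phi(x)+E)\big|\lesssim\eta\,.
$$
\item[(b)] For $w'=w$ and for $w'=w_1$,
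$$
\frac1{2N^2}\iint w'(x-y)|\gamma(x,y)|^2\,dx\,dy=h^{d-2s}\big(a_{d,s}K_*+o(1)\big).
$$
\item[(c)] Both $-N^{-1}\Tr H_-$ and $N^{-1}\Tr H\gamma$ equal $\min\cJ+h^2G_*+o(h^\theta)$. Moreover, $\Tr\tH_--\Tr H_-=O(Nh^{(1-\epsilon)\theta})$.
\end{itemize}
\end{proposition}

\subsection{A correlation inequality}

Let $\phi$ and $\sigma$ be as in Lemma \ref{mf}, and let $P:=\1(\tH\leq0)$. The energy of excitations above this Fermi sea is
$$
\bH:=\dG(\tH)+\Tr\tH_-\geq0\,.
$$
We need an upper bound on
$$
\cF(X):=N^{-1}\cW_1(X)+N\cD_2[\pi_X-\sigma]\geq0\,.
$$

\begin{proposition}\label{corr}
Let $u$ be normalized and antisymmetric. Assume that it vanishes outside a symmetric set $\Omega$ on which $M_X(r_2)\lesssim Nr_2^d$. Then
$$
\langle\cF\rangle\leq N\big(\cD_1[\sigma]-h^{d-2s}a_{d,s}K_*+o(h^\theta)\big)+h^{c\delta}\langle\bH\rangle\,.
$$
\end{proposition}

Step 2 of the proof is in the spirit of \cite{Ba,GrSo}. Step 3 uses a decomposition into particles and holes, as in \cite{FrLeLiSe,HaPoRe}.

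\begin{proof}
In Steps 1--3 we drop the condition on the support. We assume instead that $\|u\|\leq1$ and that $u$ lies in the range of $\1(\bH\leq\sqrt qN)$. By Proposition \ref{one}(a),
\begin{equation}\label{eq:dos}
P_*(x,x)\lesssim N\,,\qquad\1(|\tH|\leq e)(x,x)\lesssim Ne\quad\text{for }\eta\leq e\leq e_*\,,
\end{equation}
and the same bounds hold for the traces.

\emph{Step 1: particles of high energy.} Let $P_\infty=1-P_*$. Decompose $u$ orthogonally according to the set of particles that lie in the range of $P_\infty$, and apply \eqref{eq:order} to these particles. We have $P_\infty(1+|hD|^{2s})P_\infty\lesssim\tH P_\infty$ and $\dG(\tH P_\infty)\leq\bH$. Moreover $\dG(P_\infty)$ commutes with $\bH$, so there are at most $C\sqrt qN$ such particles. Hence
\begin{equation}\label{eq:high}
N^{-1}\iint w(x-y)\|a_{P_\infty}(x)a_{P_\infty}(y)u\|^2\,dx\,dy\lesssim q^{1-\frac p2}\langle\bH\rangle\,.
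\end{equation}

\emph{Step 2: short distances.} We have $\langle\cW_1\rangle=\frac12\iint w_1(x-y)\|a(x)a(y)u\|^2$, and the anticommutation relations give
$$
\|a_P(x)a_P(y)\|^2\leq P(x,x)P(y,y)-|P(x,y)|^2\,.
$$
By Proposition \ref{one}(a),(b), the integral of the right side against $\frac12w_1$ is $N^2W$, where
$$
W=\cD_1[\sigma]-h^{d-2s}a_{d,s}K_*+o(h^\theta)\,,\qquad W\lesssim r_1^{d-2s}\,.
$$
The difference $a(x)a(y)-a_P(x)a_P(y)-a_{P_\infty}(x)a_{P_\infty}(y)$ is a sum of products. In each of them one factor belongs to a spectral projection $\leq P_*$ and the other to one $\leq1-P$. We bound the former by its norm $O(\sqrt N)$. For the latter we put $t=h^{d\epsilon}$ and note that $\dG(1-P)\leq CNt^2+t^{-2}\bH$ by \eqref{eq:dos}. With \eqref{eq:high} we obtain
$$
N^{-1}\langle\cW_1\rangle\leq(1+t)NW+Ct^{-1}\Big(r_1^{d-2s}\big(Nt^2+t^{-2}\langle\bH\rangle\big)+q^{1-\frac p2}\langle\bH\rangle\Big).
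$$
Since $tr_1^{d-2s}=h^{d-2s+2s\epsilon}$ and $\epsilon\ll\delta$, this is at most $NW+o(Nh^\theta)+h^{c\delta}\langle\bH\rangle$.

\emph{Step 3: intermediate distances.} Partition $\R$ into $[-\eta,\eta]$, dyadic intervals between $\pm\eta$ and $\pm e_*$, and the two remaining half-lines. Let $\Pi_0,\ldots,\Pi_J=P_\infty$ be the corresponding spectral projections of $\tH$, ordered by the distance $E_i$ of the interval from $0$. Then $J\lesssim\ln N$. Put $\Pi_i'=\sum_{j<i}\Pi_j+\frac12\Pi_i$ for $1\leq i<J$, and $\Pi_J'=P_*$. By \eqref{eq:dos}, $\|a_{\Pi_i'}(x)\|^2\lesssim NE_i$.

For $i\geq1$ let $c_i(x)=a_{\Pi_i}(x)$ if the $i$-th interval is positive, and $c_i(x)=a_{\Pi_i}(x)^*$ if it is negative. Then
$$
\sum_{i\geq1}E_i\int c_i(x)^*c_i(x)\,dx\leq\bH\,.
$$
For $g=f_{r,a}$ we write
$$
g=\Pi_0g\Pi_0+\sum_{i=1}^J(Z_i+Z_i^*)+P_\infty gP_\infty\,,\qquad Z_i:=\Pi_i'g\Pi_i\,.
$$
Accordingly $\dG(g)-\Tr Pg=Y_0+\sum_i(Y_i+Y_i^*)+\dG(P_\infty gP_\infty)$, where $\|Y_0\|\leq\Tr\Pi_0g$ and
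$$
Y_i=\int g(x)\,a_{\Pi_i'}(x)^*c_i(x)\,dx\qquad\text{or}\qquad Y_i=-\int g(x)\,a_{\Pi_i'}(x)c_i(x)\,dx
$$
for positive and negative intervals, respectively. By the Schwarz inequality,
$$
\|Y_iu\|^2\lesssim Nr^dE_i\int g(x)\|c_i(x)u\|^2\,dx\,.
$$
For the adjoint we use $[Y_i,Y_i^*]=\pm\dG([Z_i,Z_i^*])\leq\Tr Z_i^*Z_i\leq\Tr P_*g^2$. Finally,
$$
\|\dG(P_\infty gP_\infty)u\|^2\leq\iint g(x)g(y)\|a_{P_\infty}(x)a_{P_\infty}(y)u\|^2+\langle\dG(P_\infty g^2P_\infty)\rangle\,.
$$

We integrate these bounds against $r^{-d}da$. The functions $\Pi_0(x,x)$ and $P(x,x)-N\sigma(x)$ are $O(N\eta)$ in $L^2$, and therefore
\begin{align*}
\int\frac{da}{r^d}\,\Big\|\Big(\dG(f_{r,a})-N\int f_{r,a}\sigma\Big)u\Big\|^2&\lesssim r^dN^2\eta^2+J^2N+JNr^d\langle\bH\rangle\\
&\quad+\iint(f*f)\big(\tfrac{x-y}r\big)\|a_{P_\infty}(x)a_{P_\infty}(y)u\|^2\,.
\end{align*}
Integrating against $N^{-1}r^{-1-2s}dr$ over $(r_1,r_2)$ and using \eqref{eq:high}, we get
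$$
N\langle\cD_2[\pi_X-\sigma]\rangle\lesssim qN\eta^2+J^2r_1^{-2s}+(Jq+q^{1-\frac p2})\langle\bH\rangle\,.
$$
The first two terms are $o(Nh^\theta)$, by \eqref{eq:scales} and because $r_1^{-2s}=Nh^{d-2s+2s\epsilon}$.

\emph{Step 4: removing the energy cutoff.} We return to the function $u$ of the proposition. We have $\cF\leq N^{-1}(\cW_1+\cW_2)+\frac12w_2(0)+N\cD_2[\sigma]$. So \eqref{eq:short} and Proposition \ref{nn} give
$$
\1_\Omega\cF\lesssim q\,(h^{2s}\cS+N)\lesssim q\,(\bH+N)\,.
$$
Write $u=u'+u''$ with $u'=\1(\bH\leq\sqrt qN)u$. Since $\cF\geq0$ and $u=\1_\Omega u$,
$$
\langle u,\cF u\rangle\leq(1+t)\langle u',\cF u'\rangle+(1+t^{-1})\langle u'',\1_\Omega\cF u''\rangle\,.
$$
The last term is at most $Ct^{-1}\sqrt q\,\langle u'',\bH u''\rangle$, and Steps 2 and 3 apply to $u'$.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{main}}

Suppose that \eqref{eq:lower} fails for infinitely many $N$. Take $u,\lambda,\nu,\nu',\rho_*$ from Proposition \ref{loc}, and $\phi,\sigma$ from Lemma \ref{mf}. Since $\cW_j\leq N^2\cD_j[\pi_X]$ for $j=2,3$, equation \eqref{eq:sc} gives
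$$
\cH_\lambda\geq\dG(H)+NC_0-\lambda\cF-\lambda N\cD_3[\pi_X-\nu']-O(h^\infty)\,.
$$
By Proposition \ref{one}(a),
$$
N\langle\pi_X(B_{2R}^c)\rangle\leq2\int_{|x|>2R}P_*(x,x)\,dx+2\langle\dG(P_\infty)\rangle\leq O(h^\infty)+C\langle\bH\rangle\,.
$$
Thus Propositions \ref{loc}(ii) and \ref{corr} together cost $t\langle\bH\rangle$ for some $t\lesssim h^{c\delta}$. To pay for this we use
$$
\dG(H)\geq-(1-t)\Tr H_-+t\,(\bH-\Tr\tH_-)\,.
$$
As $\epsilon\ll\delta$, Proposition \ref{one}(c) now yields
$$
N^{-1}\langle\cH_\lambda\rangle\geq\min\cJ+C_0-\lambda\cD_1[\sigma]+h^2G_*+\kappa_*a_{d,s}K_*h^{d-2s}+o(h^\theta)\,.
$$
By Lemma \ref{mf}, \eqref{eq:squares} and \eqref{eq:hls},
$$
\min\cJ+C_0-\lambda\cD_1[\sigma]\geq\cE_\lambda[\sigma]+o(h^\theta)\geq-AK_*h^\theta+o(h^\theta)\,.
$$
Hence $N^{-1}\langle\cH_\lambda\rangle\geq(A_{d,s}-A+o(1))K_*h^\theta>0$. This contradicts $\langle\cH_\lambda\rangle<0$ and proves \eqref{eq:lower}.\qed

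\section{Upper bound}

We now fix $A>A_{d,s}$ and put $\lambda=\kappa_*(1+Ah^\theta)$. For large $N$ we shall find a Slater determinant with $\langle\cH_\lambda\rangle<0$. Choose $\rho_*\in\cM$; if $\theta=2$, we require $G_*/K_*<b_{d,s}+A-A_{d,s}$. Let $\phi$ and $\sigma$ be given by Lemma \ref{mf} with $\nu=\nu'=\rho_*$.

\subsection{The trial state}

By Proposition \ref{one}(a), $\tH$ has $N(\int F_0(\phi+E)+O(\eta))$ eigenvalues $\leq E$. Since $\int F_0(\phi)=1+O(\eta)$, its $N$-th eigenvalue $E_N$ is $O(\eta)$. Let $u$ be the Slater determinant of the $N$ lowest eigenfunctions, $\gamma$ the projection onto their span, and $\rho(x)=N^{-1}\gamma(x,x)$. Then $\|\rho-\sigma\|_2\lesssim\eta$.

The sequence $\phi+E_N$ is admissible, and Proposition \ref{one} applies to it with this $\gamma$. We bound the minimum in part (c) by the value at $\sigma$. Because $\int\sigma=1$, the terms containing $E_N$ cancel, and
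\begin{equation}\label{eq:trial}
N^{-1}\Tr H\gamma\leq\cJ[\sigma]+h^2G_*+o(h^\theta)=\min\cJ+h^2G_*+o(h^\theta)\,.
\end{equation}

\subsection{Proof of the upper bound in Theorem \ref{main}}

By Proposition \ref{one}(b),
$$
N^{-1}\langle\cH_\lambda\rangle=N^{-1}\Tr|hD|^{2s}\gamma-\lambda\cD[\rho]+\kappa_*a_{d,s}K_*h^{d-2s}+o(h^\theta)\,.
$$
Identity \eqref{eq:squares} gives $-\lambda\cD[\rho]\leq-\int\phi\rho+C_0-\lambda\cD_1[\rho]+O(h^\infty)$. We also have
$$
\cD_2[\rho_*-\sigma]\lesssim q\|\rho_*-F_0(\phi)\|_2^2+q\eta^2\,.
$$
So \eqref{eq:convex} and \eqref{eq:squares}, applied to $\rho_*$, imply
$$
\min\cJ+C_0\leq\cE_\lambda[\rho_*]+\lambda\cD_1[\rho_*]+o(h^\theta)\,.
$$
Finally, $\cE_\lambda[\rho_*]=-AK_*h^\theta$ and $|\cD_1[\rho_*]-\cD_1[\rho]|\lesssim r_1^{d-2s}(h^c+\eta)=o(h^\theta)$. Combining these facts with \eqref{eq:trial}, we arrive at
$$
N^{-1}\langle\cH_\lambda\rangle\leq-AK_*h^\theta+h^2G_*+\kappa_*a_{d,s}K_*h^{d-2s}+o(h^\theta)\,.
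$$
The right side is negative for large $N$.\qed

\appendix

\section{Semiclassics for the mean-field operator}\label{sec:one}

Here we prove Proposition \ref{one}. We follow Ivrii's scheme of rescaling, propagation estimates for rough symbols and a Tauberian argument; see \cite{IvSi,BrIv}, and \cite{HeRo,Mi} for Riesz means. The last step is the argument of Duistermaat and Guillemin \cite{DuGu}. Decreasing $\alpha$, we may assume that $\alpha<3$, and that $\alpha<2$ if $\theta<2$.

\subsection{Rescaling and localization in energy}

Let $y\in\R^d$, $k\geq k_0$, $e=k^{2s}$ and $\hbar=h/(ke)\leq h^\epsilon$. The substitution $x=y+hz/k$ turns $e^{-1}(\tH+\phi(y))$ into $K=t(D)-V(z)$, where
$$
t(\xi)=|\xi|^{2s}\big(1-\vartheta(L\xi)^2\big),\qquad L=k/k_0\,,\qquad V(z)=e^{-1}\big(\phi(y+hz/k)-\phi(y)\big).
$$
By admissibility,
$$
|\nabla V|\lesssim\hbar\,,\qquad|V(z)|\lesssim\hbar|z|/\langle y\rangle\,,\qquad\supp\widehat V\subset\{|\xi|\leq h^{\epsilon/2}\}\,.
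$$
For real $\zeta\in C_c^\infty(\R^d)$ let $v_\zeta=\zeta(D)\delta_0$. All estimates below are uniform for $\zeta$ in bounded subsets of $C_c^\infty$.

\begin{lemma}\label{ell}
Let $I$ be the convex hull of $t(\supp\zeta)$ and let $c>0$. Then, for every $n$,
$$
\|\1(\dist(K,I)\geq c)\,v_\zeta\|\leq C_n\Big(\frac{h^\epsilon e_0}{e\langle y\rangle}\Big)^n.
$$
If $\zeta=1$ on $\{t\leq E+c\}$, the same bound holds for $\|\1(K\leq E)(\delta_0-v_\zeta)\|$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the contour at distance $c/2$ from $I$, and let $R(\omega)=(t(D)-\omega)^{-1}$. Multiplication by $V$ enlarges Fourier supports by at most $h^{\epsilon/2}$. So for small $h$, the function $t$ stays within $c/4$ of $I$ on the Fourier supports of all terms in the identity
$$
(K-\omega)\sum_{j<n}R(VR)^jv_\zeta=v_\zeta-(VR)^nv_\zeta\,,\qquad\omega\in\Gamma\,.
$$
We apply $\1(\dist(K,I)\geq c)(K-\omega)^{-1}$ and integrate over $\Gamma$. The first term on the right contributes nothing. Neither do the terms with $j\geq1$, which are analytic outside $\Gamma$ and $O(|\omega|^{-2})$. So the norm in question is at most $C\sup_\Gamma\|(VR)^nv_\zeta\|$.

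Since $|\nabla^jt|\lesssim L^j$ on bounded sets, $R$ is bounded on these vectors in each of the norms $\|\langle z/L\rangle^j\cdot\|$. Also $|V|\lesssim\hbar L\langle y\rangle^{-1}\langle z/L\rangle$ and $\hbar L=h^\epsilon e_0/e$. This proves the first claim. For the second, decompose $1-\zeta$ dyadically and apply the first claim with $2^jk$ in place of $k$.
\end{proof}

Suppose that $\phi(y)+E\leq4e_0$. The lemma with $k=k_0$ gives
\begin{equation}\label{eq:edge}
h^d\1(\tH\leq E)(y,y)\lesssim k_0^d\,,\qquad h^d(\tH-E)_-(y,y)\lesssim k_0^{d+2s}\,.
\end{equation}
If even $\phi(y)+E\leq-e_0$, both quantities are $O((h/\langle y\rangle)^\infty)$. From now on we assume $4e_0\leq e\lesssim1$. Then $\hbar\gtrsim h$, and $t(\xi)=|\xi|^{2s}$ for $|\xi|^{2s}\geq\frac14$.

\subsection{The propagator}

Let $g=\nabla V(0)=O(\hbar)$. Let $Q=\nabla^2V(0)=O(\hbar^2)$ if $\theta=2$, and $Q=0$ otherwise. For $\zeta$ supported in $\{\frac12\leq|\xi|^{2s}\leq2\}$ we define
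$$
\psi(\tau,z):=(2\pi)^{-d}\int\zeta(\xi)\,e^{i\xi\cdot z-i\tau t(\xi)}(1+a_1+a_2)\,d\xi\,.
$$
Here $a_1=i\tau g\cdot z-\frac{i\tau^2}2g\cdot t'$, and $a_2$ is the quadratic polynomial in $z$ that solves
$$
\big(\partial_\tau+t'\cdot\nabla_z-\tfrac i2t'':\nabla_z^2\big)a_2=\tfrac i2z\cdot Qz+i(g\cdot z)a_1\,,\qquad a_2|_{\tau=0}=0\,.
$$
One computes
\begin{equation}\label{eq:a2}
a_2|_{z=0}=\tfrac{i\tau^3}6\,t'\cdot Qt'-\tfrac{\tau^2}4\,t'':Q-\tfrac{i\tau^3}6\,g\cdot t''g-\tfrac{\tau^4}8(g\cdot t')^2\,.
\end{equation}
Let $\zeta'\in C_c^\infty$. By the coarea formula, $\langle v_{\zeta'},\psi(\tau)\rangle=\int e^{-i\tau E}n(E)\,dE$, where $n$ is bounded in $C_c^\infty(\R)$ and $n(E)=(2\pi)^{-d}\int\zeta\zeta'\,\delta(E-t)\,d\xi+O(\hbar)$.

\begin{lemma}\label{prop}
There is $c_1>0$, independent of $\zeta$ and $\zeta'$, such that for every $\alpha'<\alpha$
$$
\int_{|\tau|\leq c_1/\hbar}\big|\langle v_{\zeta'},e^{-i\tau K}v_\zeta-\psi(\tau)\rangle\big|\,d\tau\lesssim\hbar^{\alpha'}\,.
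$$
\end{lemma}

\begin{proof}
Taylor's formula for $V$ gives $\|(i\partial_\tau-K)\psi\|\lesssim\hbar^\alpha\langle\tau\rangle^C$. By Duhamel's formula this settles the range $|\tau|\leq T:=\hbar^{-\epsilon'}$ for small $\epsilon'$. It remains to prove that $\langle v_{\zeta'},e^{-i\tau K}v_\zeta\rangle=O(h^\infty)$ for $T\leq|\tau|\leq c_1/\hbar$. We consider $\tau>0$; the other sign is similar.

We may assume that $\zeta$ is supported in $\{|\xi-\xi_0|_\infty\leq c'\}$ with a small $c'=c'(d,s)$. Choose a smooth $t_1$ that equals $t$ on $\{|\xi-\xi_0|_\infty\leq3c'\}$, is affine outside a compact set, and satisfies $\mathbf e\cdot\nabla t_1\geq2c''>0$ for a unit vector $\mathbf e$. Let $K_1=t_1(D)-V$. For $b\in\R^d$ the Trotter formula gives
$$
\|e^{b\cdot D}e^{-i\tau K_1}e^{-b\cdot D}\|\leq\exp\big(\tau\sup|\operatorname{Im}V(\cdot-ib)|\big).
$$
If $|b|=h^{-\epsilon/2}$, Bernstein's inequality bounds the supremum by $C\hbar|b|$. We take $b$ in the coordinate directions and choose $c_1$ with $Cc_1\leq c'$. Then
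$$
\big\|\exp\big(h^{-\epsilon/2}(|D-\xi_0|_\infty-2c')\big)\,e^{-i\tau K_1}v_\zeta\big\|\lesssim1\,.
$$
Hence $(K-K_1)e^{-i\tau K_1}v_\zeta=O(h^\infty)$, and we may replace $K$ by $K_1$.

Next we cut off the Fourier transform of $t_1$ smoothly at $T^{1/2}$. This changes $t_1$ by $O(h^\infty)$ in $C^1$. For $b=T^{-1/2}\mathbf e$ we then have $\operatorname{Im}t_1(\xi-ib)=-b\cdot\nabla t_1(\xi)+O(|b|^2)\leq-c''|b|$. The Trotter formula now gives
$$
\|e^{-b\cdot z}e^{-i\tau K_1}e^{b\cdot z}\|\leq e^{-c''|b|\tau}\,.
$$
Up to $O(h^\infty)$, both $v_\zeta$ and $v_{\zeta'}$ are supported in $\{|z|\leq c''T/4\}$. So the matrix element is $O(e^{-c''\sqrt T/2})+O(h^\infty)$.
\end{proof}

Let $g_0\geq0$ be a Schwartz function on $\R$ with Fourier transform supported in $[-c_1,c_1]$. The lemma with $\zeta'=\zeta$ implies that, uniformly in $E$,
\begin{equation}\label{eq:micro}
\big\langle v_\zeta,g_0\big(\tfrac{K-E}\hbar\big)v_\zeta\big\rangle=\hbar\Big(\int g_0\cdot\int\zeta^2\,\delta(E-t)\,\frac{d\xi}{(2\pi)^d}+o(1)\Big).
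\end{equation}
Note that every bounded, rapidly decaying function is dominated by such a $g_0$.

\subsection{Local asymptotics}

Let $f_j(E)=(E-1)^j\1(E\leq1)$ for $j=0,1$. Take a radial $\zeta$ that equals $1$ for $|\xi|^{2s}\leq3$. Write it as a sum of radial functions $\zeta_0+\zeta_1+\zeta_2$, supported where $|\xi|^{2s}$ lies in $[0,\frac34]$, $[\frac12,2]$ and $[\frac32,\infty)$, respectively. Let $m_1(dE)=\langle v_\zeta,\1(K\in dE)v_{\zeta_1}\rangle$. By Lemma \ref{ell},
$$
f_j(K)(0,0)=\langle v_\zeta,(K-1)^jv_{\zeta_0}\rangle+\int f_j\,dm_1+O(h^\infty)\,.
$$
The function $\zeta$ equals $1$ on the Fourier support of $Kv_{\zeta_0}$, and $V(0)=0$. So the first term is exactly $(2\pi)^{-d}\int\zeta_0f_j(t)\,d\xi$. In the second term we may multiply $f_j$ by a smooth cutoff that equals $1$ on $[0,3]$.

Let $\varrho$ be an even Schwartz function with integral one, whose Fourier transform is constant near $0$ and supported in $[-1,1]$. Let $\varrho_\omega$ be its dilation to the scale $\omega=\Lambda\hbar$, where $\Lambda\geq1/c_1$ is bounded. By Lemma \ref{prop},
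$$
\int f_j*\varrho_\omega\,dm_1=\int f_jn\,dE+O(\hbar^{\alpha'})\,.
$$
Moreover, $f_j-f_j*\varrho_\omega=\omega^jr_j((\cdot-1)/\omega)+O(h^\infty)$ with fixed functions $r_j$ that are bounded and decay rapidly. The Fourier transform of $r_1$ is smooth, vanishes near $0$, and is a multiple of $\tau^{-2}$ for $|\tau|\geq1$.

Near $E=1$, the measure $m_1$ agrees up to $O(h^\infty)$ with the spectral measures of $\delta_0$ and of $v_{\zeta_1}$. By \eqref{eq:micro}, the term containing $r_j$ is therefore $O(\hbar^{j+1})$. For $j=0$ we get $f_0(K)(0,0)=c_d+O(\hbar)$. We apply this with $e=\phi(y)+E$ and note that $k^d\hbar\lesssim\eta$. Together with \eqref{eq:edge}, this proves Proposition \ref{one}(a).

For $j=1$ we evaluate $\int f_1n$. The term $a_1|_{z=0}$ is odd in $\xi$ and drops out. In \eqref{eq:a2}, each factor $(-i\tau)^l$ produces the distribution $f_1^{(l)}(t)$. After integrating by parts in $\xi$, the contribution of $a_2$ is
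$$
\int\Big(\tfrac1{12}f_1''(t)\,t'':Q-\tfrac1{24}f_1'''(t)\,g\cdot t''g\Big)\frac{d\xi}{(2\pi)^d}\,.
$$
For $t=|\xi|^{2s}$, the matrix $(2\pi)^{-d}\int\delta(t-E)\,t''\,d\xi$ is $\Psi(E):=c_d(d+2s-2)E^{\frac{d-2}{2s}}$ times the identity. Put $\bar\beta:=(2\pi)^{-d}\int\beta\lesssim k_0^{d+2s}$. Undoing the scaling with $e=\phi(y)\geq4e_0$, we obtain
\begin{equation}\label{eq:local}
-h^d\tH_-(y,y)=-\int\big(|\xi|^{2s}-\phi(y)\big)_-\frac{d\xi}{(2\pi)^d}-\bar\beta+\mathcal R(y)\,.
\end{equation}

Choose $\alpha'>\theta$. Since $k^{d+2s}\hbar^\theta\lesssim h^\theta$, we have $k^{d+2s}\hbar^{\alpha'}=o(h^\theta)$ uniformly in $y$. Hence $\mathcal R=o(h^\theta)$ if $\theta<2$. If $\theta=2$, then
\begin{equation}\label{eq:R}
\mathcal R=-h^2\Big(\tfrac1{12}\Psi(\phi)\Delta\phi+\tfrac1{24}\Psi'(\phi)|\nabla\phi|^2\Big)+\mathcal R'\,,\qquad|\mathcal R'|\lesssim h^2\,.
\end{equation}
In this case $\Psi'$ is locally bounded and $\phi\to\phi_*$ in $C^2$. After an integration by parts, the integral of the first term in \eqref{eq:R} is therefore
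$$
\frac{h^2}{24}\int_{\{\phi_*>0\}}\Psi'(\phi_*)|\nabla\phi_*|^2\,dy+o(h^2)=h^2G[\rho_*]+o(h^2)\,.
$$
We show in Subsection \ref{sec:dg} that $\int\mathcal R'=o(h^2)$. Accepting this, we conclude from \eqref{eq:layer}, \eqref{eq:edge} and \eqref{eq:local} that in all cases
\begin{equation}\label{eq:trace}
-N^{-1}\Tr\tH_-=\min\cJ-\bar\beta\,|\{\phi>0\}|+h^2G_*+o(h^\theta)\,.
\end{equation}

\subsection{Proof of parts (b) and (c)}

The left side in (b) equals
$$
\frac{h^{d-2s}}2\int dy\int dz\;h^{2s}w'(hz)\,|h^d\gamma(y+hz,y)|^2\,.
$$
Here $h^{2s}w'(hz)\leq w(z)$, with pointwise convergence. We have $w\in L^1+L^\infty$, and $\gamma$ is a projection with $\gamma(x,x)\lesssim N$. So the inner integral is at most $Ch^d\gamma(y,y)$.

Let $k^{2s}=\phi_*(y)>0$. We apply Lemma \ref{ell} to cutoffs that avoid a thin shell around $|\xi|=1$. This shows that $h^d\gamma(y+h\,\cdot,y)$ converges, boundedly and in $L^2$, to
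$$
(\1(|D|<k)\delta_0)(z)=\Big(\frac k{2\pi|z|}\Big)^{\frac d2}J_{d/2}(k|z|)\,.
$$
Now (b) follows from dominated convergence, from $\ctf\rho_*^p=\frac{d\,c_d}{d+2s}k^{d+2s}$, and from the Weber--Schafheitlin integral \cite[\S13.41]{Wa}
$$
\frac{d+2s}2\int_0^\infty J_{d/2}(r)^2\,r^{-1-2s}\,dr=a_{d,s}\,.
$$

For (c), let $\gamma'=\1(H<0)$. Then
\begin{equation}\label{eq:sandwich}
-\Tr\tH_-+\Tr\beta(hD)\gamma'\leq-\Tr H_-\leq\Tr H\gamma=-\Tr\tH_-+\Tr\beta(hD)\gamma\,.
\end{equation}
By (a), $\|\1_{B_{2R}^c}\gamma\|_{\rm HS}=O(h^\infty)$, and so $\Tr\beta(hD)\gamma\lesssim N\bar\beta$. In view of \eqref{eq:scales} and \eqref{eq:trace}, this proves the last claim in (c), and also the first if $\theta<2$.

If $\theta=2$, then $d\geq3$ and $\sqrt\beta\in H^1$. The vectors $v_y=\sqrt\beta(hD)\delta_y$ satisfy $\|v_y\|^2=N\bar\beta$ and $\||x-y|v_y\|\lesssim(h/k_0)\|v_y\|$. Hence
$$
\|(H+\phi(y))v_y\|+\|(\tH+\phi(y))v_y\|\lesssim e_0\|v_y\|\,.
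$$
It follows that $\|(1-\gamma')v_y\|\lesssim e_0\|v_y\|/\phi(y)$ where $\phi(y)>0$, and $\|\gamma v_y\|\lesssim e_0\|v_y\|/|\phi(y)|$ where $\phi(y)<0$. Moreover,
$$
\int_{|y|>3R}\|\gamma v_y\|^2\,dy\lesssim\||x|v_0\|^2+O(h^\infty)\lesssim e_0^2N\bar\beta\,.
$$
Integrating over $y$ and using \eqref{eq:layer}, we find
$$
\Tr\beta(hD)\gamma'\geq N\bar\beta\big(|\{\phi>0\}|-Ce_0\big),\qquad\Tr\beta(hD)\gamma\leq N\bar\beta\big(|\{\phi>0\}|+Ce_0\big).
$$
Since $e_0\bar\beta=o(h^2)$, part (c) follows from \eqref{eq:trace} and \eqref{eq:sandwich}.

\subsection{The oscillating remainder}\label{sec:dg}

Let $\theta=2$, and center $\rho_*$ at the origin. As $|\mathcal R'|\lesssim h^2$, it suffices to prove $\int\chi^2\mathcal R'=o(h^2)$ for every real $\chi\in C_c^\infty(\{\phi_*>0\})$. On $\supp\chi$ we choose $\Lambda=\Lambda_0k$ with a large constant $\Lambda_0$, so that $e\omega=\Lambda_0h$ does not depend on $y$. Then we have to show that
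\begin{equation}\label{eq:osc}
\Tr\chi^2B=o(h^{1-d})\,,\qquad B:=r(\tH/h)P_*\,,\quad r:=r_1(\cdot/\Lambda_0)\,.
$$

Here $\eta\lesssim h$. So by (a), every interval of length $h$ below $e_*$ contains $O(h^{1-d})$ eigenvalues. Approximating $r$ in the norm $\sup\langle E\rangle^2|r(E)|$, we may thus assume that $\widehat r\in C_c^\infty(\R\setminus\{0\})$. The singular values of $B$ satisfy $\sum_js_j(B)^{1/2}\lesssim h^{1-d}$.

Let $\Phi_\tau$ be the Hamiltonian flow of $|\xi|^{2s}-\phi_*(x)$. Let $\Sigma$ be the part of its zero energy surface over $\supp\chi$, equipped with the Liouville measure. An orbit with $x\wedge\xi\neq0$ and energy close to zero stays in a compact subset of $\{\phi_*>0,\ \xi\neq0\}$. There the Hamiltonian is smooth by Proposition \ref{aper}. Let $Z\subset\Sigma$ consist of the points with $x\wedge\xi=0$ and of the fixed points of $\Phi_\tau$ with $\pm\tau\in\supp\widehat r$. This set is closed, and it has measure zero by Proposition \ref{aper}. Let $U\supset Z$ be an open subset of $\Sigma$ of small measure.

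Take smooth finite partitions $\chi^2=\sum_i\chi_i^2$ and $1=\sum_j\zeta_j^2$ such that the boxes $\supp\chi_i\times\supp\zeta_j$ which meet $\Sigma$ are small. With $A_{ij}=\zeta_j(hD)\chi_i$ we have $\sum A_{ij}A_{ij}^*=\chi^2+O(h)$ in norm. So it suffices to bound $\sum\Tr A_{ij}^*BA_{ij}$. By Lemma \ref{ell}, the boxes disjoint from $\Sigma$ contribute $O(h^\infty)$. By \eqref{eq:micro}, those that meet $\Sigma$ only within $U$ contribute in total at most $h^{1-d}(C|U|+o(1))$, where $C$ does not depend on $U$ or on the partition.

If the partition is fine enough, each remaining box is disjoint from its images under $\Phi_\tau$ for $\pm\tau\in\supp\widehat r$. For such a box let $a_\tau=(\chi_i\zeta_j)\circ\Phi_{-\tau}$. Then
$$
\tfrac ih[\tH,\Op(a_\tau)]+\Op(\partial_\tau a_\tau)\to0\qquad\text{in norm,}
$$
where $\Op$ is the semiclassical quantization. For the kinetic term this holds because $a_\tau$ is compactly supported away from $\xi=0$. For the potential it follows from Taylor's formula and Schur's test, since $\phi\to\phi_*$ in $C^2$. Hence
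$$
A_{ij}^*e^{-i\tau\tH/h}A_{ij}=A_{ij}^*\Op(a_\tau)e^{-i\tau\tH/h}+o(1)=o(1)\,,
$$
and so $\|A_{ij}^*BA_{ij}\|\to0$. Consequently
$$
|\Tr A_{ij}^*BA_{ij}|\lesssim\|A_{ij}^*BA_{ij}\|^{\frac12}\sum_ls_l(B)^{\frac12}=o(h^{1-d})\,.
$$
This proves \eqref{eq:osc} and completes the proof of Proposition \ref{one}.\qed

\section{Aperiodicity of the classical flow}\label{sec:aper}

\begin{proposition}\label{aper}
Let $d-2s\geq2$ and $\rho_*\in\cM$. Then $\phi_*$ is real analytic in $\{\phi_*>0\}$. The periodic points of the Hamiltonian flow of $|\xi|^{2s}-\phi_*(x)$ have measure zero in $\{|\xi|^{2s}=\phi_*(x)>0\}$.
\end{proposition}

\begin{proof}
We center $\rho_*$ at the origin.

\emph{Step 1: analyticity.} We use the parameter trick of Angenent \cite{An}. Let $B$ be a small ball with center $x_0$ and closure in $\{\phi_*>0\}$. Let $\chi\in C_c^\infty(B)$ with $\chi(x_0)=1$, and put $T_b(x)=x+b\chi(x)$ for small $b\in\R^d$. On $B$, the function $\psi=\phi_*\circ T_b$ solves
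$$
\psi(x)=\kappa_*\int_Bw(T_bx-T_by)\,F_0(\psi(y))\det T_b'(y)\,dy+g(T_bx)\,,
$$
where $g$ is continuous on $\overline B$ and analytic in $B$. The right side is holomorphic in $(b,\psi)\in\mathbb C^d\times C(\overline B)$ near $(0,\phi_*)$. If $B$ is small, its derivative in $\psi$ has norm less than one. By the implicit function theorem, $\psi(x_0)=\phi_*(x_0+b)$ is analytic in $b$.

\emph{Step 2: reduction to an identity.} Suppose that the periodic points have positive measure. Let $\Lambda(r)=r\phi_*(r)^{1/(2s)}$ on the interval where $\phi_*>0$. By Step 1 and Lemma \ref{tf}, $\Lambda$ has finitely many critical points. Let $L>0$ be a regular value. An orbit with $|x\wedge\xi|=L$ is planar, and its radius oscillates in the closure of a component $I$ of $\{\Lambda>L\}$. Between two turning points it sweeps the angle
$$
\Theta=\int_I\frac L{\sqrt{\Lambda(r)^2-L^2}}\,\frac{dr}r\,.
$$
For periodic orbits, $\Theta\in\pi\mathbb Q$. The angle is analytic in $L$ as long as the endpoints of $I$ are not critical. So it is constant along some family of components.

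Let $L$ decrease along this family. If an endpoint reached a critical point, $\Theta$ would tend to infinity by Fatou's lemma. So the family continues down to $L=0$, near which $\{\Lambda>L\}$ is a single interval $(r_-,r_+)$. Now let $L$ increase to the smallest critical value $L_*$. By Fatou's lemma again, the interval $\{\Lambda\geq L_*\}$ must be a point. Thus $\Lambda$ has only one critical point, and $\Theta$ is constant on $(0,L_*)$. Abel inversion gives
$$
\ln\frac{r_+}{r_-}=\frac2\pi\int_L^{L_*}\frac{\Theta\,dL'}{\sqrt{L'^2-L^2}}=\frac{2\Theta}\pi\operatorname{arcosh}\frac{L_*}L\,.
$$

We dilate so that the support has radius one, divide $\phi_*$ by $\phi_*(0)$, and regard the result as a function $\phi$ of $u=r^2$. Then $r_-\sim L$ and $r_+\to1$ as $L\to0$, which forces $\Theta=\frac\pi2$ and $L_*=\frac12$. With $u_\pm=r_\pm^2$ we have shown that
\begin{equation}\label{eq:zoll}
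u_\pm^s\,\phi(u_\pm)=L^{2s}\,,\qquad L^2=\frac\omega{(1+\omega)^2}\,,\qquad\omega:=\frac{u_-}{u_+}\,.
\end{equation}
Both $u_-$ and $\omega$ are analytic functions of $L^2$ near $0$, with a simple zero there. So $u_+$ is analytic in $L^2$ as well. On the other hand, $\phi'(1)<0$ implies $1-u_+\sim cL^{2s}$ with $c>0$. This is a contradiction unless $s$ is an integer.

Assume from now on that $s$ is an integer, and put $m=\frac d2-s\geq1$, so that $2m$ is an integer. We shall continue both branches $u_\pm$ to imaginary $L$ and compare their behavior at infinity.

\emph{Step 3: the inner branch.} For $|x|^2=u<v$, the mean of $w(x-y)$ over $|y|^2=v$ is $v^{-s}\,{}_2F_1(s,1-m;\frac d2;\frac uv)$. By Euler's integral for this function, \eqref{eq:el} takes the form
\begin{equation}\label{eq:radial}
\phi(u)+\mu=C\int_0^1t^{s-1}(1-t)^{m-1}\int_{tu}^1(v-tu)^{m-1}\rho(v)\,dv\,dt\,,\qquad\rho:=\phi^{\frac d{2s}}\,.
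\end{equation}
Here $C>0$. Also $0<\mu<1$, because $\mu_*=\frac{2-p}p\int\phi_*\rho_*<\phi_*(0)$. We shall need the polynomial
$$
\Pi(x):=(1-x)^{2m-1}\int_0^1\big(x+(1-x)t\big)^{s-1}\big(t(1-t)\big)^{m-1}\,dt\,.
$$

Let $(-u_0,1)$ be the largest interval to which $\phi$ extends as a positive analytic function. Equation \eqref{eq:radial} persists there and shows that $\phi'<0$. For $u<0$ it reads
$$
\phi(u)=g(u)+C|u|^{m-1}\int_u^0\Pi(v/u)\rho(v)\,dv\,,
$$
where $g\geq1$ is analytic on $(-\infty,0)$. This is an analytic system of ordinary differential equations for the moments $\int_u^0v^j\rho\,dv$. So either $u_0=\infty$, or $\phi\to\infty$ at $-u_0$. In both cases $\ell=|u|^{1/2}\phi(u)^{1/(2s)}$ maps $(-u_0,0)$ diffeomorphically onto $(0,\infty)$.

Thus $u_-$, and with it $u_+=u_-/\omega>0$, continues analytically to all $L^2=-\ell^2<0$. The functions $x_\pm(\ell)=\ln|u_\pm|$ satisfy, by \eqref{eq:zoll},
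\begin{equation}\label{eq:diff}
x_+-x_-=2\operatorname{arsinh}\tfrac1{2\ell}\,.
\end{equation}
With $\mathrm B$ the beta function, put
$$
k(x):=Ce^{(\frac d2-1)x}\Pi(e^{-x})=C\,\mathrm B(m,m)\,x^{2m-1}(1+O(x))\,.
$$
Our equation then becomes the one with the lower sign in
\begin{equation}\label{eq:volterra}
\ell^{2s}=g_\pm(x_\pm(\ell))+\varsigma_\pm\int_0^\ell k\big(x_\pm(\ell)-x_\pm(\ell')\big)\,\ell'^d\,dx_\pm(\ell')\,,
\end{equation}
with $\varsigma_-=1$ and with $g_-$ positive and analytic on $\R$. The function $x_-$ is increasing, and $k>0$ on $(0,\infty)$. For $\Delta=x_-(2\ell)-x_-(\ell)$ we get $(2\ell)^{2s}\geq\ell^d\int_0^\Delta k$. Hence $\Delta\lesssim1/\ell$ for large $\ell$. So $x_-$, and by \eqref{eq:diff} also $x_+$, has a finite limit as $\ell\to\infty$.

\emph{Step 4: the outer branch.} We claim that \eqref{eq:volterra} holds with the upper sign as well, with $|\varsigma_+|=1$. The exterior potential
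$$
\Phi(u):=Cu^{-s}\int_0^1v^{\frac d2-1}\rho(v)\int_0^1t^{s-1}(1-t)^{m-1}(1-tv/u)^{m-1}\,dt\,dv
$$
is holomorphic in $\mathbb C\setminus[0,1]$. For $0<u<1$ we split the inner integral at $t=u/v$ and find
\begin{equation}\label{eq:jump}
\Phi(u\pm i0)=\phi(u)+\mu+e^{\mp i\pi m}S\,,\qquad S:=Cu^{m-1}\int_u^1\Pi(v/u)\rho(v)\,dv\,.
\end{equation}
Substitute $u=u_+(L)$ and $v=u_+(L')$, so that $\rho(v)=L'^dv^{-d/2}$. Then the right side of \eqref{eq:jump} is holomorphic in $L$ near the imaginary axis. The function $\phi$ is even in $L$, and $S\not\equiv0$ has the parity of $d$.

If $d$ is even, $\Phi$ is a polynomial in $1/u$, and \eqref{eq:jump} continues to imaginary $L$.

If $d$ is odd, we use the local coordinate $\zeta=(1-u_+)^{1/(2s)}$, which is an odd analytic function of $L$. The two right sides in \eqref{eq:jump} are then $Y(\zeta)$ and $Y(-\zeta)$ for a single function $Y$ that is holomorphic near $0$. Continuing once around $u=1$, we see that $Y(\zeta)=\Phi(1-\zeta^{2s})$ for $-\frac\pi s<\arg\zeta<0$, and that $Y(e^{-i\pi/s}\zeta)=Y(-\zeta)$. So the power $\zeta^n$ can occur in $Y$ only if $n(s+1)/s$ is an even integer. Thus $Y$ is a function of $\zeta^s$, and $s$ is odd because odd powers do occur. For small imaginary $L$ we therefore have $u_+>1$. For one of the two signs of $L$, the value of $\zeta^s$ is the same as on the ray $\arg\zeta=-\frac\pi{2s}$, and hence $Y(\zeta)=\Phi(u_+)$.

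In both cases, multiplication by $u_+^s$ gives \eqref{eq:volterra} for small $\ell$. The function $g_+$ is analytic on $\R$ if $d$ is even, and on $(0,\infty)$ if $d$ is odd. The identity persists as long as $x_+$ stays in this set. Differentiating it and using $k(0)=0$, we see that $x_+'$ cannot vanish. So $x_+$ is strictly monotone, and it is increasing and positive if $d$ is odd. Thus \eqref{eq:volterra} holds for all $\ell>0$, and $g_+(x_+(\ell))$ stays bounded as $\ell\to\infty$.

\emph{Step 5: comparison.} We let $\ell\to\infty$ in \eqref{eq:volterra} and integrate by parts. This gives
$$
I_\pm:=\int_1^\ell|x_\pm(\ell)-x_\pm(\ell')|^{2m}\,d(\ell'^d)\sim\frac{2m}{C\,\mathrm B(m,m)}\,\ell^{2s}\,.
$$
By \eqref{eq:diff}, the same integral for $x_+-x_-$ is
$$
I_0\sim\int_0^\ell\Big(\frac1{\ell'}-\frac1\ell\Big)^{2m}d(\ell'^d)=2m\,\mathrm B(2s,2m)\,\ell^{2s}\,.
$$
If $x_+$ is increasing, then $I_-\geq I_++I_0$, which is impossible. So $x_+$ is decreasing and $I_0\geq I_++I_-$. That is,
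\begin{equation}\label{eq:Cbig}
C\,\mathrm B(m,m)\,\mathrm B(2s,2m)\geq2\,.
\end{equation}

Finally we return to real $L$. By \eqref{eq:zoll} and $u_+\leq1$,
\begin{align*}
\int_0^1v^{m-1}\rho\,dv&=\int_0^{1/2}\frac{u_-^{-s}-u_+^{-s}}s\,d(L^d)\geq\int_0^{1/2}\frac{\omega^{-s}-1}s\,d(L^d)\\
&=\int_0^1\frac{\omega^{m-1}}{(1+\omega)^d}\,d\omega\geq\frac12\,\mathrm B(m,m+2s)\,.
\end{align*}
We insert this and \eqref{eq:Cbig} into \eqref{eq:radial} at $u=0$ and obtain
$$
1+\mu\geq\frac{\mathrm B(s,m)\,\mathrm B(m,m+2s)}{\mathrm B(m,m)\,\mathrm B(2s,2m)}=\frac{\Gamma(s)\,\Gamma(m+2s)}{\Gamma(2s)\,\Gamma(m+s)}\,.
$$
The right side is increasing in $m$ and equals $2$ at $m=1$. This contradicts $\mu<1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} S. Angenent, \textit{Nonlinear analytic semiflows}. Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem{Ba} V. Bach, \textit{Error bound for the Hartree--Fock energy of atoms and molecules}. Comm. Math. Phys. \textbf{147} (1992), 527--548.

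\bibitem{BrIv} M. Bronstein, V. Ivrii, \textit{Sharp spectral asymptotics for operators with irregular coefficients. I. Pushing the limits}. Comm. Partial Differential Equations \textbf{28} (2003), 83--102.

\bibitem{CaCaHo} V. Calvez, J. A. Carrillo, F. Hoffmann, \textit{Equilibria of homogeneous functionals in the fair-competition regime}. Nonlinear Anal. \textbf{159} (2017), 85--128.

\bibitem{DuGu} J. J. Duistermaat, V. W. Guillemin, \textit{The spectrum of positive elliptic operators and periodic bicharacteristics}. Invent. Math. \textbf{29} (1975), 39--79.

\bibitem{FedlL} C. Fefferman, R. de la Llave, \textit{Relativistic stability of matter. I}. Rev. Mat. Iberoam. \textbf{2} (1986), 119--213.

\bibitem{FeSe1} C. Fefferman, L. A. Seco, \textit{Aperiodicity of the Hamiltonian flow in the Thomas--Fermi potential}. Rev. Mat. Iberoam. \textbf{9} (1993), 409--551.

\bibitem{FeSe2} C. Fefferman, L. A. Seco, \textit{On the Dirac and Schwinger corrections to the ground-state energy of an atom}. Adv. Math. \textbf{107} (1994), 1--185.

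\bibitem{FHLS} R. L. Frank, T. Hoffmann-Ostenhof, A. Laptev, J. P. Solovej, \textit{Hardy inequalities for large fermionic systems}. arXiv:2403.12640 (2024).

\bibitem{FrLeLiSe} R. L. Frank, M. Lewin, E. H. Lieb, R. Seiringer, \textit{A positive density analogue of the Lieb--Thirring inequality}. Duke Math. J. \textbf{162} (2013), 435--495.

\bibitem{GrSo} G. M. Graf, J. P. Solovej, \textit{A correlation estimate with applications to quantum systems with Coulomb interactions}. Rev. Math. Phys. \textbf{6} (1994), 977--997.

\bibitem{HaPoRe} C. Hainzl, M. Porta, F. Rexze, \textit{On the correlation energy of interacting fermionic systems in the mean-field regime}. Comm. Math. Phys. \textbf{374} (2020), 485--524.

\bibitem{HeRo} B. Helffer, D. Robert, \textit{Riesz means of bound states and semiclassical limit connected with a Lieb--Thirring's conjecture}. Asymptotic Anal. \textbf{3} (1990), 91--103.

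\bibitem{HO2LaTi} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, A. Laptev, J. Tidblom, \textit{Many-particle Hardy inequalities}. J. Lond. Math. Soc. (2) \textbf{77} (2008), 99--114.

\bibitem{IvSi} V. Ivrii, I. M. Sigal, \textit{Asymptotics of the ground state energies of large Coulomb systems}. Ann. of Math. (2) \textbf{138} (1993), 243--335.

\bibitem{Ki} D. A. Kirzhnits, \textit{Quantum corrections to the Thomas--Fermi equation}. Sov. Phys. JETP \textbf{5} (1957), 64--71.

\bibitem{LiLo} E. H. Lieb, M. Loss, \textit{Analysis}. 2nd ed., Amer. Math. Soc., Providence, RI, 2001.

\bibitem{LiOx} E. H. Lieb, S. Oxford, \textit{Improved lower bound on the indirect Coulomb energy}. Int. J. Quantum Chem. \textbf{19} (1981), 427--439.

\bibitem{LiTh84} E. H. Lieb, W. E. Thirring, \textit{Gravitational collapse in quantum mechanics with relativistic kinetic energy}. Ann. Physics \textbf{155} (1984), 494--512.

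\bibitem{LiYa1} E. H. Lieb, H.-T. Yau, \textit{The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics}. Comm. Math. Phys. \textbf{112} (1987), 147--174.

\bibitem{LiYa2} E. H. Lieb, H.-T. Yau, \textit{The stability and instability of relativistic matter}. Comm. Math. Phys. \textbf{118} (1988), 177--213.

\bibitem{Lio} P.-L. Lions, \textit{The concentration-compactness principle in the calculus of variations. The locally compact case. I}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145.

\bibitem{Mi} S. Mikkelsen, \textit{Sharp semiclassical spectral asymptotics for Schr\"odinger operators with non-smooth potentials}. arXiv:2309.12015 (2023).

\bibitem{Ru} M. Rumin, \textit{Balanced distribution-energy inequalities and related entropy bounds}. Duke Math. J. \textbf{160} (2011), 567--597.

\bibitem{Sc} M. R. Schulz, \textit{Sharp constant in 2D critical fermionic Hardy inequality}. arXiv:2611.34845 (2026).

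\bibitem{Vi} F. L. A. Visconti, \textit{Critical fermionic Hardy inequalities}. arXiv:2612.15229 (2026).

\bibitem{Wa} G. N. Watson, \textit{A treatise on the theory of Bessel functions}. 2nd ed., Cambridge University Press, Cambridge, 1944.

\end{thebibliography}

\end{document}
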